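# A short proof of the Kerr–Langer theorem on discrete coagulation–fragmentation systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Langer proved that the discrete coagulation–fragmentation system with time-dependent coagulation rates is locally well posed in general weighted $\ell^1$ spaces. We give a short, self-contained proof of their theorem under the same hypotheses. It uses no analytic semigroups, interpolation spaces or perturbation theorems. The smoothing estimate follows from a monotonicity property of finite triangular matrix exponentials. Positivity and the mass balance follow by running the same contraction in $\mathbb R^N$.

## 1. The theorem

Let $0<T\le\infty$. We consider, for $n\ge1$,

$$
u_n'=-a_nu_n+\sum_{j>n}a_jb_{n,j}u_j
+\frac12\sum_{j<n}k_{n-j,j}(t)u_{n-j}u_j-\sum_{j\ge1}k_{n,j}(t)u_nu_j. \tag{1}
$$

The hypotheses are those of Kerr and Langer [KL].

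* **(H1)** $a_n\ge0$ and $b_{n,j}\ge0$. The weight $(w_n)$ is non-decreasing, $w_n\ge n$, and for some $\kappa\in(0,1]$,
$$\sum_{n<j}w_nb_{n,j}\le\kappa w_j\qquad(j\ge2).$$
* **(H2)** $\alpha\in[0,1)$, and $\kappa<1$ if $\alpha>0$. We put $\tilde w_n=(1+a_n)^\alpha w_n$.
* **(H3)** The functions $k_{n,j}=k_{j,n}:[0,T)\to[0,\infty)$ are continuous. For each $\tau\in(0,T)$ there is $c(\tau)>0$ such that
$$w_{n+j}k_{n,j}(t)\le c(\tau)\,\tilde w_n\tilde w_j\qquad(n,j\ge1,\ 0\le t\le\tau).$$

Hypothesis (H2) combines the cases (CI) and (CII) of [KL].

Let $X=\ell^1_w$ and $Y=\ell^1_{\tilde w}$ be the real sequence spaces with the norms below, and let $m$ denote the mass:

$$
\|f\|_X=\sum_n w_n|f_n|,\qquad \|f\|_Y=\sum_n\tilde w_n|f_n|,\qquad m(f)=\sum_n nf_n .
$$

Then $|m(f)|\le\|f\|_X\le\|f\|_Y$.

Define $(Af)_n=-a_nf_n$ and $(Bf)_n=\sum_{j>n}a_jb_{n,j}f_j$ on their maximal domains in $X$. Let $S(t)$ be the semigroup on $X$ generated by the closure $\overline{A+B}$. We construct it in Section 3. Write $K(t,u)$ for the sequence given by the last two terms of (1).

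Let $I\subset[0,T)$ be an interval containing its left endpoint $t_0$. A *mild solution* on $I$ is a function $u\in C(I,Y)$ such that

$$
u(t)=S(t-t_0)u(t_0)+\int_{t_0}^tS(t-s)K(s,u(s))\,ds\qquad(t\in I),
$$

where the integral is taken in $X$.

**Theorem** ([KL, Theorem 4.11]). *Assume (H1)–(H3), and let $\mathring u\in Y$.*

1. *There are $t_{\max}\in(0,T]$ and a mild solution $u$ on $[0,t_{\max})$ with $u(0)=\mathring u$, such that every mild solution with this initial value is a restriction of $u$. If $\mathring u\ge0$, then $u\ge0$.*

2. *If $t_{\max}<T$, then $\|u(t)\|_Y\to\infty$ as $t\uparrow t_{\max}$.*

3. *For each $\tau\in(0,t_{\max})$ there are $r_\tau,M_\tau>0$ with the following property. If $\mathring v\in Y$ and $\|\mathring v-\mathring u\|_Y\le r_\tau$, then the maximal solution $v$ starting from $\mathring v$ is defined on $[0,\tau]$, and*
$$\|v(t)-u(t)\|_Y\le M_\tau\|\mathring v-\mathring u\|_Y\qquad(0\le t\le\tau).$$

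4. *Let $\mathring u\ge0$. Then $m(u(t))\le m(\mathring u)$ on $[0,t_{\max})$ if*
$$\sum_{n<j}nb_{n,j}\le j\qquad(j\ge2), \tag{2}$$
*and $m(u(t))=m(\mathring u)$ on $[0,t_{\max})$ if*
$$a_1=0\quad\text{and}\quad\sum_{n<j}nb_{n,j}=j\qquad(j\ge2). \tag{3}$$

## 2. Earlier work and what is new

McBride, Smith and Lamb [MSL] treated bounded coagulation rates with $w_n=n$. Banasiak [B] and Banasiak, Joel and Shindin [BJS] allowed unbounded rates with $w_n=n^p$, using analytic semigroups and interpolation spaces. Kerr, Lamb and Langer [KLL] developed the linear theory for general weights, on which [KL] builds; see also Kerr's thesis [K]. I know of no other proof of the theorem in this generality.

For a continuous model with growth, Banasiak and Lamb [BL] replace analyticity by a moment-regularisation estimate going back to Bernard and Gabriel [BG]. That estimate assumes a power-law lower bound on the fragmentation rate. Here $(a_n)$ is an arbitrary non-negative sequence.

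The contribution of this paper is a simpler proof. It changes four parts of the argument.

| Step | In [KL] | Here |
|---|---|---|
| Constructing $S$ | The Thieme–Voigt perturbation theorem, through [KLL] | Matrix exponentials |
| Smoothing from $X$ to $Y$ | Analyticity of $S$, identification of $Y$ as a real interpolation space, and abstract parabolic regularity | The inequalities (5) and Hölder's inequality |
| Positivity | An auxiliary family of semigroups, the Trotter formula, a domination lemma, and two variation-of-constants lemmas | The contraction used for existence, run in $\mathbb R^N$ |
| Mass | A semigroup on the first-moment space and two abstract propositions | The same finite-dimensional solutions |

The cases $\alpha=0$ and $\alpha>0$ are distinguished only in Lemma 1.

Several ingredients are classical. As in [KL], the contraction follows the scheme of Fujita and Kato [FK]. Truncation is a standard tool for these equations [AB, BC]. In [BJS], convergence of truncations is proved for numerical purposes, after positivity has been established. In Lemma 1, a $1/t$ bound is obtained from an integral bound and the monotonicity of the speed. This idea is familiar from the regularising effect for gradient flows [Br].

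Apart from elementary analysis, we use one textbook fact, and only to identify the generator.

**Core criterion** ([EN, Proposition II.1.7]). *Suppose a subspace of the domain of the generator of a $C_0$-semigroup is dense in the Banach space and invariant under the semigroup. Then the generator is the closure of its restriction to that subspace.*

## 3. Fragmentation

Let $e_j$ be the unit sequences, $E_N=\operatorname{span}(e_1,\dots,e_N)$ and $E=\bigcup_NE_N$. Let $P_N$ be the coordinate projection onto $E_N$. The restriction $G$ of $A+B$ to $E$ is given by

$$
Ge_j=a_j\Big(\sum_{n<j}b_{n,j}e_n-e_j\Big). \tag{4}
$$

It maps each $E_N$ into itself. We therefore begin by defining $S(t)=e^{tG}$ on $E$ by matrix exponentials. Put

$$
M=1\ \text{ if }\alpha=0,\qquad M=\Big(\frac{2}{(1-\kappa)^2}\Big)^{\alpha}\ \text{ if }\alpha>0 .
$$

**Lemma 1.** *For $f\in E$ and $t>0$,*

$$
\|S(t)f\|_X\le\|f\|_X,\qquad \|S(t)f\|_Y\le M\|f\|_Y,\qquad \|S(t)f\|_Y\le M(1+1/t)^\alpha\|f\|_X .
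$$

*Proof.* The norms are weighted $\ell^1$ norms, so by the triangle inequality it suffices to treat $f=e_j$. For large $\lambda$, the matrix of $G+\lambda$ on $E_j$ has non-negative entries. Hence

$$x(t):=S(t)e_j=e^{-\lambda t}e^{t(G+\lambda)}e_j\ge0,$$

and $\|x\|_X=\sum_nw_nx_n$. Put $D(t)=\sum_na_nw_nx_n(t)$. Since $x'=\sum_nx_nGe_n$, formula (4) and (H1) give

$$
(1-\kappa)D\ \le\ -\frac{d}{dt}\|x\|_X\ \le\ \|x'\|_X\ \le\ 2D. \tag{5}
$$

Integrating the first inequality yields

$$
\|x(t)\|_X+(1-\kappa)\int_0^tD(s)\,ds\le w_j. \tag{6}
$$

This proves the first estimate, and all three when $\alpha=0$.

Now let $\alpha>0$, so that $\kappa<1$. For $0\le s\le t$ we have $x'(t)=S(t-s)x'(s)$. The first estimate and (5) therefore give

$$
(1-\kappa)D(t)\le\|x'(t)\|_X\le\|x'(s)\|_X\le2D(s).
$$

Use this once with $s=0$, where $D(0)=a_jw_j$. Use it again by averaging over $s\in[0,t]$ and applying (6). Together these give

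$$
D(t)\le\frac{2}{(1-\kappa)^2}\,w_j\min\{a_j,1/t\}.
$$

By Hölder's inequality,

$$
\begin{aligned}
\|x(t)\|_Y&=\sum_n(w_nx_n)^{1-\alpha}\big((1+a_n)w_nx_n\big)^\alpha\\
&\le w_j^{1-\alpha}\big(w_j+D(t)\big)^\alpha
\le Mw_j\big(1+\min\{a_j,1/t\}\big)^\alpha .
\end{aligned}
$$

The two entries of the minimum give the two remaining estimates. ∎

Since $E$ is dense in $X$, the first estimate extends $S$ to a $C_0$-semigroup of contractions on $X$. By the core criterion, its generator is $\overline G$. For $f$ in the domain of $A$, (H1) gives $\|Bf\|_X\le\|Af\|_X$, and hence

$$
\|(A+B)f-GP_Nf\|_X\le2\|A(f-P_Nf)\|_X\to0 .
$$

Thus $G\subset A+B\subset\overline G$. The generator is therefore $\overline{A+B}$, and $S$ is the semigroup of Section 1.

For $I=[t_0,t_1]$, write $\|\cdot\|_{I,X}$ and $\|\cdot\|_{I,Y}$ for the maximum norms on $C(I,X)$ and $C(I,Y)$. Define

$$
U(f,g)(t)=S(t-t_0)f+\int_{t_0}^tS(t-s)g(s)\,ds,\qquad
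\varepsilon(\delta)=M\int_0^\delta(1+1/s)^\alpha\,ds .
$$

Since $\alpha<1$, the number $\varepsilon(\delta)$ is finite and tends to $0$ as $\delta\downarrow0$.

**Lemma 2.** *Let $f\in Y$ and $g\in C(I,X)$. Then $U(f,g)\in C(I,Y)$ and*

$$
\|U(f,g)\|_{I,Y}\le M\|f\|_Y+\varepsilon(t_1-t_0)\|g\|_{I,X}. \tag{7}
$$

*Moreover, $P_Ng\to g$ in $C(I,X)$, and $U(P_Nf,P_Ng)\to U(f,g)$ in $C(I,Y)$.*

*Proof.* If $f\in E_N$ and $g\in C(I,E_N)$, then $U(f,g)$ is the solution in $E_N$ of $y'=Gy+g$, $y(t_0)=f$. In this case (7) follows directly from Lemma 1.

In general, $P_Nf\to f$ in $Y$. The continuous functions $t\mapsto\|g(t)-P_Ng(t)\|_X$ decrease to $0$, and do so uniformly by Dini's theorem. Hence $U(P_Nf,P_Ng)\to U(f,g)$ in $C(I,X)$. Applying (7) to differences shows that this sequence is Cauchy in $C(I,Y)$. It therefore converges to $U(f,g)$ there too, and (7) passes to the limit. ∎

## 4. Coagulation

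**Lemma 3.** *The map $K:[0,T)\times Y\to X$ is continuous, and $m(K(t,f))=0$. For $\tau\in(0,T)$, $t\in[0,\tau]$ and $f,h\in Y$,*

$$
\|K(t,f)-K(t,h)\|_X\le\tfrac32c(\tau)\big(\|f\|_Y+\|h\|_Y\big)\|f-h\|_Y. \tag{8}
$$

*Proof.* Write $K$ as a sum over collisions:

$$
K(t,f)=\frac12\sum_{n,j}k_{n,j}(t)f_nf_j\,(e_{n+j}-e_n-e_j).
$$

Since $w$ is non-decreasing, $\|e_{n+j}-e_n-e_j\|_X\le3w_{n+j}$. By (H3), the $(n,j)$ summand has norm at most $3c(\tau)\tilde w_n\tilde w_j|f_nf_j|$. So the series converges absolutely in $X$, uniformly for $t\in[0,\tau]$. By the symmetry of $k$, its coordinates are the coagulation terms of (1).

The identity $f_nf_j-h_nh_j=(f_n-h_n)f_j+h_n(f_j-h_j)$ gives (8). Uniform convergence gives continuity in $t$, and (8) then gives joint continuity. Finally, $m$ is continuous on $X$ and $m(e_{n+j}-e_n-e_j)=0$. ∎

## 5. Solutions on short intervals

Given $\tau\in(0,T)$ and $R>0$, call an interval $I=[t_0,t_1]\subset[0,\tau]$ *short* if

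$$
12\,c(\tau)MR\,\varepsilon(t_1-t_0)\le1 .
$$

Every subinterval of $[0,\tau]$ of sufficiently small length is short.

**Lemma 4.** *Let $I$ be short and $\|f\|_Y\le R$.*

* **(a)** *There is exactly one mild solution $u$ on $I$ with $u(t_0)=f$ and $\|u\|_{I,Y}\le2MR$.*
* **(b)** *If $\|\hat f\|_Y\le R$ and $\hat u$ is the corresponding solution, then $\|u-\hat u\|_{I,Y}\le2M\|f-\hat f\|_Y$.*
* **(c)** *If $f\ge0$, then $u\ge0$.*
* **(d)** *If $f\ge0$, then $m(u(t))\le m(f)$ on $I$ under (2), with equality under (3).*

*Proof.* (a) Let $\mathcal V$ be the closed ball of radius $2MR$ about $0$ in $C(I,Y)$. Write $Kv$ for the function $t\mapsto K(t,v(t))$, and put $\Phi v=U(f,Kv)$. By (7) and (8), for $v,\hat v\in\mathcal V$,

$$
\|\Phi v-\Phi\hat v\|_{I,Y}\le6c(\tau)MR\,\varepsilon(t_1-t_0)\|v-\hat v\|_{I,Y}\le\tfrac12\|v-\hat v\|_{I,Y}.
$$

Also $\|\Phi0\|_{I,Y}\le MR$. Hence $\Phi$ maps $\mathcal V$ into itself and has a unique fixed point $u$ there.

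(b) We have $u-\hat u=U(f-\hat f,0)+(\Phi u-\Phi\hat u)$. Therefore

$$\|u-\hat u\|_{I,Y}\le M\|f-\hat f\|_Y+\tfrac12\|u-\hat u\|_{I,Y}.$$

(c) Put $\Phi_Nv=U(P_Nf,P_NKv)$. The projection $P_N$ increases neither norm, so $\Phi_N$ is also a $\frac12$-contraction of $\mathcal V$. Let $u^N$ be its fixed point. From

$$u^N-u=(\Phi_Nu^N-\Phi_Nu)+(\Phi_Nu-\Phi u)$$

and Lemma 2 we obtain

$$
\|u^N-u\|_{I,Y}\le2\|\Phi_Nu-\Phi u\|_{I,Y}\to0. \tag{9}
$$

It remains to show that $y=u^N$ is non-negative. This function solves an ordinary differential equation in $E_N\cong\mathbb R^N$:

$$
y'=F(t,y):=Gy+P_NK(t,y),\qquad y(t_0)=P_Nf\ge0. \tag{10}
$$

If $z\ge0$ and $z_n=0$, then $F_n(t,z)\ge0$, because both loss terms in (1) vanish. The usual finite-dimensional argument now applies.

Split $y=y^+-y^-$ into positive and negative parts, and use the Euclidean inner product and norm. The property just noted gives $y^-\cdot F(t,y^+)\ge0$. By (8), $F(t,\cdot)$ has a Lipschitz constant $L$, independent of $t\in I$, on a ball of $E_N$ containing all $y(t)$ and $y^+(t)$. Thus

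$$
\frac12\frac d{dt}|y^-|^2=-y^-\cdot F(t,y)\le y^-\cdot\big(F(t,y^+)-F(t,y)\big)\le L|y^-|^2 .
$$

Since $y^-(t_0)=0$, Gronwall's inequality gives $y^-=0$. So $u^N\ge0$, and $u\ge0$ by (9).

(d) By (4), $m(Ge_j)=a_j\big(\sum_{n<j}nb_{n,j}-j\big)$. For every $j\ge1$, this is non-positive under (2) and zero under (3). Since $u^N\ge0$, equation (10) gives

$$
m(u^N(t))\le m(P_Nf)+\int_{t_0}^tm\big(P_NK(s,u^N(s))\big)\,ds
$$

under (2), with equality under (3). By (8), (9) and Lemma 2, $P_NKu^N\to Ku$ in $C(I,X)$. By Lemma 3, $m(Ku)=0$. Letting $N\to\infty$ proves (d). ∎

## 6. Proof of the theorem

By the semigroup law, a function is a mild solution on $[t_0,t_2]$ if and only if it is one on both $[t_0,t_1]$ and $[t_1,t_2]$. We use this in two ways.

* *Extension.* By Lemma 4(a), a solution starts from any element of $Y$ at any time in $[0,T)$. So every solution on a compact subinterval of $[0,T)$ can be prolonged.
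* *Subdivision.* Suppose $u$ is a solution on $[0,\tau]$, with $\tau<T$ and $\|u\|_{[0,\tau],Y}\le R$. Divide $[0,\tau]$ into finitely many short intervals. Since $R\le2MR$, on each of them $u$ is the solution given by Lemma 4.

**Parts 1 and 4.** Take two solutions on $[0,\tau]$ with the same initial value, and subdivide using an $R$ that bounds both. By Lemma 4(a), they agree on each interval in turn.

Let $t_{\max}$ be the supremum of those $\tau<T$ for which a solution starting from $\mathring u$ exists on $[0,\tau]$. By extension, $t_{\max}>0$ and the supremum is not attained. By uniqueness, these solutions are the restrictions of a single solution $u$ on $[0,t_{\max})$. Positivity and the mass statements follow by subdividing and applying Lemma 4(c) and (d) on each interval in turn.

**Part 2.** Fix $\tau\in(t_{\max},T)$ and let $R>0$. Choose $\delta\in(0,\tau-t_{\max})$ so that subintervals of $[0,\tau]$ of length $\delta$ are short. If $\|u(t)\|_Y\le R$ for some $t>t_{\max}-\delta$, then Lemma 4(a) on $[t,t+\delta]$ continues the solution beyond $t_{\max}$, which is impossible. Hence $\|u(t)\|_Y>R$ for all $t$ sufficiently close to $t_{\max}$.

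**Part 3.** Take $R=1+\|u\|_{[0,\tau],Y}$ and a subdivision $0=t_0<\dots<t_p=\tau$ into short intervals. Put

$$M_\tau=(2M)^p,\qquad r_\tau=(2M)^{-p},$$

and suppose that $d:=\|\mathring v-\mathring u\|_Y\le r_\tau$. We claim that, for $0\le i\le p$, the solution $v$ exists on $[0,t_i]$ and

$$\|v-u\|_{[0,t_i],Y}\le(2M)^id .$$

This is clear for $i=0$. If it holds for some $i<p$, then $(2M)^id\le1$ gives $\|v(t_i)\|_Y\le R$. Lemma 4(a) and (b) on $[t_i,t_{i+1}]$ then give the claim for $i+1$. The case $i=p$ is part 3. ∎
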